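# Normal-normal continuous symmetric stresses on unstructured meshes of thin bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that symmetric stresses with continuous normal-normal components, combined with one residual term, give a mixed method for linear elasticity that avoids both shear locking and volume locking on unstructured simplicial meshes of thin bodies. The elements may be arbitrarily flat. They need not be aligned with the thickness direction, and no maximum angle condition is imposed.

For a clamped plate, the $L_2$ stress error is bounded by local polynomial best-approximation errors and data oscillation. The constant is independent of the thickness, of Korn's constant and of the Poisson ratio, and no regularity of the solution is assumed. Curvature, varying thickness and free edges contribute one explicit geometric term. The results hold in every dimension and for every polynomial degree. On meshes of the same class, conforming displacement elements of every degree can lock completely.

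## 1 Introduction

**Motivation.** Solid elements for thin, nearly incompressible bodies face two obstacles. Volume locking appears when the Poisson ratio tends to $1/2$. Shear locking appears when the elements are much wider than the body is thick, a regime in which Korn's constant degenerates.

Normal-normal continuous stresses have been used against both. The tangential-displacement normal-normal-stress (TDNNS) method of Pechstein and Schöberl [14, 16] is robust for thin bodies on tensor-product prisms [15]; see [13] for curved prisms and hexahedra. An added divergence term makes it robust in the incompressible limit [14, 17]. Carstensen and Heuer [7, 8] constructed simplicial elements that are free of volume locking and conform to a formulation in energy spaces. Like the standard analysis of $H(\operatorname{div})$-conforming elements [2, 4], their analysis uses shape regularity and Korn's inequality. They name thin structures as a strength of the TDNNS schemes. We know of no result that gives both kinds of robustness on general flat simplices.

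The tensor-product assumption has a mechanical reason. In the thin limit the deflection is constant across the thickness. A continuous piecewise polynomial with this property can pass from one polynomial to another only across vertical facets, and an unstructured mesh need not have any. Its flat simplices also have angles close to $\pi$, so they violate the maximum angle condition [3].

**Contributions.** We keep the TDNNS spaces of degree $k$ and add a least-squares term for the equilibrium residual. Its weights are computed from the edge vectors of each element, so the method needs no information on the mid-surface or the thickness. For a homogeneous clamped plate we prove

$$
\|\sigma-\sigma_h\|^2\le C\sum_{T}\Big(\min_{p\in P_{k-1}}\|\sigma-p\|_{W_T}^2+\operatorname{osc}_T(f)^2\Big),
$$

where $W_T$ is a patch around the element $T$. The mesh only has to become shape regular when the thickness is stretched to the element width. The constant $C$ is independent of the thickness, the mesh size and the Poisson ratio. For $k=2$, a single layer of arbitrary flat tetrahedra of this kind gives first-order accuracy in bending, however thin the plate is. Theorem 7 extends the estimate to general thin-walled polytopes and to heterogeneous, anisotropic materials. Proposition 10 shows that Lagrange elements of any degree cannot achieve this.

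The main new tool is Lemma 3. It glues local rigid motions into a displacement whose physical strain is bounded independently of the aspect ratio. This allows us to prove stability in stretched coordinates while measuring the approximation error in the physical $L_2$ norm.

Several ideas come from earlier work.

- The stretching is a local form of the classical plate scaling [10]. Approximating thin-body displacements by local rigid motions is standard in dimension reduction [11].
- The insensitivity of exactly equilibrated stresses to constitutive constraints is known from equilibrium methods [1]; see also [6].
- Residual stabilization has been used for shells in [9].
- Our treatment of rough solutions follows the ideas of [12, 18].

The results have limits. They concern one thin direction, so rods are excluded, and a bounded number of element layers wherever the elements are flat. They do not exclude membrane locking of strongly curved shells. Flat elements along a free edge reduce the thickness-uniform order in our estimate to $h^{1/2}$.

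**Model problem.** Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytope. Its boundary consists of a clamped part $\Gamma_D$ and a traction-free part $\Gamma_N$, both of positive measure. Let $H^1_D$ be the space of $H^1$ vector fields that vanish on $\Gamma_D$, and let $\mathbb S$ be the space of symmetric matrices. The compliance $\mathbb A$ is measurable and self-adjoint, and satisfies

$$
\alpha|\operatorname{dev}\tau|^2\le \mathbb A\tau:\tau\le|\tau|^2\qquad(\tau\in\mathbb S)
$$

with some $\alpha>0$. For an isotropic material with $2\mu=1$, this holds with $\alpha=1$ for all $\lambda\in[0,\infty]$. Given $f\in L_2(\Omega;\mathbb R^d)$, the pair $(\sigma,u)\in L_2(\Omega;\mathbb S)\times H^1_D$ solves

$$
\mathbb A\sigma=\varepsilon(u),\qquad(\sigma,\varepsilon(w))=(f,w)\quad\forall w\in H^1_D. \tag{1}
$$

We fix $\beta>0$ such that every $p\in L_2(\Omega)$ has a field $w\in H^1_D$ with

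$$
\operatorname{div}w=p,\qquad\beta\|\varepsilon(w)\|\le\|p\|. \tag{2}
$$

Unlike Korn's constant, $\beta$ does not degenerate for thin plates (Lemma 8).

**Outline.** Section 2 introduces meshes, norms and spaces. Section 3 provides three auxiliary operators. Section 4 presents the scheme and the main results, Theorems 4 and 7. Section 5 treats plates.

**Notation.** We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the $L_2$ product and norm, and omit $U=\Omega$. Facet integrals are denoted by $\langle\cdot,\cdot\rangle_F$. We split points and vectors as $x=(x',x_d)$ and $v=(v',v_d)$. For $\tau\in\mathbb S$ we set $\tau'=(\tau_{ij})_{i,j<d}$ and $\tau''=(\tau_{id})_{i<d}$. Constants hidden in $\lesssim$ and $\simeq$ depend only on $d$, $k$, $\alpha$, $\beta$ and the mesh constant $C_0$ defined below.

## 2 Meshes, norms and spaces

### 2.1 Admissible meshes

Let $\mathcal T$ be a regular simplicial mesh of $\Omega$ that resolves $\Gamma_D$. For $T\in\mathcal T$ set

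$$
L_T:=\Big(\sum_e ee^{\mathsf T}\Big)^{1/2},\qquad h_T:=\|L_T\|\simeq\operatorname{diam}T,
$$

where $e$ runs through the edge vectors of $T$. Then $L_T^{-1}T$ is a regular simplex of fixed size. Moreover, $|L_Tn|\simeq|T|/|F|$ for every facet $F$ of $T$ with unit normal $n$.

We call $\mathcal T$ *admissible* with constant $C_0$ if there are finitely many patches $U_z$ with the following properties. Each patch is a union of at most $C_0$ elements that are connected through facets, and each element lies in at most $C_0$ patches. Each patch carries a width $h_z>0$, an aspect ratio $\theta_z\in(0,1]$ and a unit vector $m_z$. With

$$
L_z:=h_z\big(\operatorname{id}-(1-\theta_z)m_zm_z^{\mathsf T}\big),
$$

we require:

- **(M1)** $\|L_z^{-1}L_T\|+\|L_T^{-1}L_z\|\le C_0$ for all $T\subset U_z$.
- **(M2)** There are $\varphi_z\in C^2(\overline\Omega)$ with $\sum_z\varphi_z=1$ and $|D^j\varphi_z|\le C_0h_z^{-j}$ for $j=0,1,2$, such that $\varphi_z$ vanishes on every element outside $U_z$.
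- **(M3)** If $\theta_z<1$, then $U_z$ has a facet $F\subset\Gamma_N$ such that the unit normal $\hat n$ of $L_z^{-1}F$ satisfies $|\hat n\cdot m_z|\ge1/C_0$.

Condition (M1) says that the patch is shape regular after stretching. It allows physical angles arbitrarily close to $0$ and $\pi$. Conditions (M2) and (M3) express that flat patches extend through the thickness of the body. There is no lower bound on $\theta_z$.

By (M2) and continuity, all elements that contain a given point lie in a common patch. Their matrices $L_T$ are therefore comparable in the sense of (M1). We denote by $W_T$ the union of the patches that contain $T$. The sets $W_T$ have bounded overlap, and each consists of boundedly many comparable elements.

### 2.2 Stretched norms

For a symmetric positive definite matrix $L$ with $h=\|L\|$, we substitute $x=L\hat x$ and transform stresses, displacements and forces by

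$$
\hat\tau=h^2L^{-1}\tau L^{-1},\qquad\hat v=h^{-2}Lv,\qquad\hat f=h^2L^{-1}f. \tag{3}
$$

Then

$$
\widehat{\operatorname{div}}\,\hat\tau=h^2L^{-1}\operatorname{div}\tau,\qquad
\hat\varepsilon(\hat v)=h^{-2}L\varepsilon(v)L,\qquad
\hat\tau\hat n=\frac{h^2L^{-1}\tau n}{|Ln|}.
$$

The transformation preserves the products $\tau:\varepsilon(v)$ and $f\cdot v$. It also preserves rigid motions, normal-normal continuity and tangential continuity.

On a facet, $[\tau n]$ and $[v\cdot n]$ are the sums of the outward tractions and of the outward normal components of the adjacent elements. The jump $[v]$ is the difference of the traces, or the trace itself on the boundary. We define

$$
\begin{aligned}
\|\tau\|_*^2&:=\sum_Th_T^4\|L_T^{-1}\tau L_T^{-1}\|_T^2,\qquad
\|f\|_*^2:=\sum_Th_T^4\|L_T^{-1}f\|_T^2,\\
|\tau|_s^2&:=\sum_Th_T^4\Big(\|L_T^{-1}\operatorname{div}\tau\|_T^2+\sum_{F\subset\partial T,\ F\not\subset\Gamma_D}\frac{|F|}{|T|}\|L_T^{-1}[\tau n]\|_F^2\Big),\\
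\|v\|_{0,h}^2&:=\sum_Th_T^{-4}\Big(\|L_Tv\|_T^2+\sum_{F\subset\partial T}\frac{|T|}{|F|}\|L_Tv|_T\|_F^2\Big),\\
\|v\|_{1,h}^2&:=\sum_Th_T^{-4}\Big(\|L_T\varepsilon(v)L_T\|_T^2+\sum_{F\subset\partial T,\ F\not\subset\Gamma_N}\frac{|T|}{|F|}\|L_T[v]\|_F^2\Big).
\end{aligned}
$$

An additional index $U$ restricts the sums to $T\subset U$. Let $s(\cdot,\cdot)$ be the symmetric bilinear form associated with $|\cdot|_s$. It is also defined for the exact stress, for which $\operatorname{div}\sigma=-f$ and $[\sigma n]=0$.

We use the following *scaling principle* throughout. Let $L=L_T$, or $L=L_z$ with $T\subset U_z$. Then each of these squared norms, restricted to $W_T$, is equivalent to $\det L$ times the corresponding unweighted squared norm of the transformed function. The transformed elements are shape regular and of unit size. Trace inequalities, inverse estimates and the elementwise Korn inequality therefore hold with uniform constants. In particular,

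$$
\|\tau\|+|\tau|_s\lesssim\|\tau\|_*\quad\text{for piecewise polynomials }\tau\text{ of degree }k. \tag{4}
$$

The norms $\|\cdot\|$ and $\|\cdot\|_*$ are not uniformly equivalent. If $L=L_z$, $m_z=e_d$ and $\theta=\theta_z$, then

$$
|\tau|^2=|\hat\tau'|^2+2\theta^2|\hat\tau''|^2+\theta^4\hat\tau_{dd}^2. \tag{5}
$$

### 2.3 Discrete spaces

Let $V(\mathcal T)\supset H^1_D$ consist of the piecewise $H^1$ fields whose tangential components are continuous across interior facets and vanish on $\Gamma_D$. For $k\ge1$ the TDNNS spaces are

$$
\begin{aligned}
\Sigma_h&:=\{\tau\in P_k(\mathcal T;\mathbb S);\ n\cdot[\tau n]=0\text{ on all facets }F\not\subset\Gamma_D\},\\
V_h&:=P_k(\mathcal T;\mathbb R^d)\cap V(\mathcal T).
\end{aligned}
$$

For $\tau\in\Sigma_h$ and $v\in V(\mathcal T)$, integration by parts gives two expressions for one bilinear form:

$$
\begin{aligned}
b(\tau,v)&:=\sum_T(\tau,\varepsilon(v))_T-\sum_{F\not\subset\Gamma_N}\langle n\cdot\tau n,[v\cdot n]\rangle_F\\
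&\phantom{:}=-\sum_T(\operatorname{div}\tau,v)_T+\sum_{F\not\subset\Gamma_D}\langle[\tau n],v\rangle_F .
\end{aligned}
$$

The last term is well defined because $[\tau n]$ is tangential. The second expression yields

$$
|b(\tau,v)|\le|\tau|_s\|v\|_{0,h},\qquad|(f,v)-b(\tau,v)|\le|\sigma-\tau|_s\|v\|_{0,h}. \tag{6}
$$

The first expression and (1) yield

$$
(f,w)-b(\tau,w)=(\sigma-\tau,\varepsilon(w))\qquad\forall w\in H^1_D. \tag{7}
$$

## 3 Auxiliary operators

From now on $\mathcal T$ is admissible. The first two lemmas are stretched versions of known facts.

**Lemma 1.**

(i) For every $q\in P_k(\mathcal T;\mathbb S)$ there is $q_c\in\Sigma_h$ with $\|q-q_c\|_*\lesssim|\sigma-q|_s$.

(ii) For every $v\in V_h$ there is $\tau\in\Sigma_h$ with $b(\tau,v)=\|v\|_{1,h}^2$ and $\|\tau\|_*\lesssim\|v\|_{1,h}$.

*Proof.* Consider a regular simplex with facets $F_i$, normals $n_i$ and barycentric coordinates $\lambda_i$ that vanish on $F_i$. The $d+1$ matrices $n_in_i^{\mathsf T}$ are linearly independent. Hence $\mathbb S$ has a basis $(S_j)$ with $n_i\cdot S_jn_i=\delta_{ij}$.

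The tensor $\sum_{i\le d+1}g_iS_i$, with $g_i\in P_k$, has normal-normal trace $g_i$ on $F_i$. These traces do not change if we add

$$
\sum_{j\le d+1}\lambda_jp_jS_j+\sum_{j>d+1}p_jS_j,\qquad p_j\in P_{k-1}.
$$

Since $\lambda_j>0$ in the interior, such an addition can produce arbitrary moments against $P_{k-1}(\mathbb S)$. Thus the normal-normal traces and these moments can be prescribed independently, with bounds that are uniform by the scaling principle.

For (i), remove each jump $n\cdot[qn]$ with $F\not\subset\Gamma_D$ by such a lifting on one adjacent element.

For (ii), prescribe $n\cdot\tau n=0$ on $\Gamma_N$. On the other facets prescribe

$$
n\cdot\tau n=-c_F[v\cdot n],\qquad c_F:=\sum_{T\supset F}h_T^{-4}|L_Tn|^2\frac{|T|}{|F|}.
$$

On each element, give $\hat\tau$ the moments of $\hat\varepsilon(\hat v)$. Since $[v]$ is normal to $F$, we obtain $b(\tau,v)=\|v\|_{1,h}^2$. Furthermore,

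$$
|\hat n\cdot\hat\tau\hat n|=h_T^2|L_Tn|^{-2}c_F\,|[v\cdot n]|\simeq|[\hat v]|,
$$

which gives the bound for $\|\tau\|_*$. ∎

Let $\Pi$ denote the $L_2$ projection onto $P_{k-1}(\mathcal T;\mathbb S)$.

**Lemma 2.** For every $w\in H^1_D$ there is $v\in V_h\cap H^1_D$ with

$$
\|w-v\|_{0,h}+\|w-v\|_{1,h}\lesssim\|(1-\Pi)\varepsilon(w)\|.
$$

*Proof.* Second derivatives of a vector field are combinations of first derivatives of its strain. On one simplex, the kernel of $(1-\Pi)\varepsilon$ is therefore $P_k$. Korn's inequality and the Peetre–Tartar lemma on the regular simplex provide $p_T\in P_k$ with

$$
\|\hat w-\hat p_T\|_{H^1(\hat T)}\lesssim\|(1-\Pi)\hat\varepsilon(\hat w)\|_{\hat T}.
$$

The projection $\Pi$ commutes with multiplication by constant matrices, and $\|L_T\|=h_T$. Hence the piecewise polynomial $p=(p_T)$ satisfies

$$
\|w-p\|_{0,h}+\|w-p\|_{1,h}\lesssim\|(1-\Pi)\varepsilon(w)\|.
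$$

Define $v$ by averaging $p$ at the Lagrange nodes, with value zero at the nodes on $\overline{\Gamma_D}$. The elements around a node are comparable, and they are connected through facets because $\Omega$ is Lipschitz. So $p-v$ is bounded in both norms by the jumps $[p]=[p-w]$, and thus by $\|w-p\|_{0,h}$. ∎

The norm $\|\cdot\|_{1,h}$ gives the transverse shear and thickness strains the small weights $\theta$ and $\theta^2$. The next lemma recovers control of the full physical strain, at the cost of a local change of the displacement.

**Lemma 3 (gluing of rigid motions).** For every $v\in V(\mathcal T)$ there is $w\in H^1_D$ with

$$
\|\varepsilon(w)\|+\|v-w\|_{0,h}\lesssim\|v\|_{1,h}.
$$

*Proof.* **Local rigid motions.** Set $N_z:=\|v\|_{1,h,U_z}$. On each stretched element, Korn's inequality approximates $v$ by a rigid motion. A rigid motion is determined by its trace on a facet, so the jumps of $v$ control the differences between neighbouring rigid motions, cf. [5]. Following chains of facets in $U_z$, we obtain one rigid motion $R_z$ with

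$$
\|v-R_z\|_{0,h,U_z}\lesssim N_z. \tag{8}
$$

If $U_z$ has a facet on $\Gamma_D$, the same argument shows that we may take $R_z=0$, and we do so.

**Construction.** Fix points $x_z\in U_z$ and define

$$
p_{zy}:=R_z-R_y,\qquad\psi_{zy}:=-\big(m_z\cdot(x-x_z)\big)\,(m_z\cdot p_{zy}),
$$

$$
w:=\sum_z\varphi_zR_z+\sum_{z,y}\psi_{zy}\,\varphi_y\nabla\varphi_z .
$$

Then $w\in C^1(\overline\Omega)$. Suppose that $T$ has a facet on $\Gamma_D$. Every $\varphi_z$ that does not vanish on $T$ has $R_z=0$, so $w=0$ on $T$. Hence $w\in H^1_D$.

Let $\odot$ denote the symmetrized tensor product. Using $\varepsilon(R_z)=0$, $\sum_y\varphi_y=1$ and $\sum_z\nabla\varphi_z=0$, we find

$$
\varepsilon(w)=\sum_{z,y}\Big(\varphi_y\nabla\varphi_z\odot(p_{zy}+\nabla\psi_{zy})+\psi_{zy}\big(\nabla\varphi_y\odot\nabla\varphi_z+\varphi_yD^2\varphi_z\big)\Big). \tag{9}
$$

**Bounds.** A pair $(z,y)$ contributes on $T$ only if $T\subset U_z\cap U_y$. Fix such a pair and rotate so that $m_z=e_d$. Abbreviate

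$$
p=p_{zy},\quad\psi=\psi_{zy},\quad h=h_z,\quad\theta=\theta_z,\quad M=|T|^{-1/2}(N_z+N_y).
$$

By (8) and the equivalence of norms for polynomials, $\|\hat p\|_{W^{1,\infty}(\hat T)}\lesssim M$. Since $p$ is rigid, $\partial_dp_d=0$. In physical variables we therefore have, on $T$,

$$
|p'|\lesssim hM,\qquad|p_d|\lesssim hM/\theta,\qquad|\nabla p_d|\lesssim M/\theta .
$$

By (M1), the function $\ell:=e_d\cdot(x-x_z)$ satisfies $|\ell|\lesssim\theta h$ on $U_z$. The large component $p_d$ cancels in

$$
p+\nabla\psi=(p',0)-\ell\,\nabla p_d .
$$

It follows that

$$
|\psi|\lesssim h^2M,\qquad|p+\nabla\psi|\lesssim hM,
$$

with constants independent of $\theta$. By (M2), the term of (9) that belongs to $(z,y)$ has $L_2(T)$ norm $\lesssim N_z+N_y$. Similarly, $\|\psi\varphi_y\nabla\varphi_z\|_{0,h,T}\lesssim N_z+N_y$. Finally,

$$
v-w=\sum_z\varphi_z(v-R_z)-\sum_{z,y}\psi_{zy}\varphi_y\nabla\varphi_z .
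$$

Estimate (8) and the bounded overlap of the patches finish the proof. ∎

## 4 Mixed finite element scheme

### 4.1 Stability and quasi-optimality

The scheme reads as follows. *Find $\sigma_h\in\Sigma_h$ and $u_h\in V_h$ such that, for all $\tau\in\Sigma_h$ and $v\in V_h$,*

$$
\begin{aligned}
(\mathbb A\sigma_h,\tau)+s(\sigma_h,\tau)-b(\tau,u_h)&=-\sum_Th_T^4\,(L_T^{-1}f,L_T^{-1}\operatorname{div}\tau)_T,\\
b(\sigma_h,v)&=(f,v).
\end{aligned}\tag{10}
$$

The right-hand side of the first equation equals $s(\sigma,\tau)$. Since $(\mathbb A\sigma,\tau)=b(\tau,u)$, every solution satisfies

$$
(\mathbb A(\sigma-\sigma_h),\tau)+s(\sigma-\sigma_h,\tau)=b(\tau,u-u_h)\qquad\forall\tau\in\Sigma_h. \tag{11}
$$

We measure the total error by

$$
\mathcal E:=\|\sigma-\sigma_h\|+|\sigma-\sigma_h|_s+\|u-u_h\|_{1,h}.
$$

**Theorem 4.** On an admissible mesh, scheme (10) has a unique solution, and

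$$
\mathcal E\lesssim\min_{q\in P_k(\mathcal T;\mathbb S)}\big(\|\sigma-q\|+|\sigma-q|_s\big)+\|(1-\Pi)\varepsilon(u)\|.
$$

*Proof.* Let $(\sigma_h,u_h)$ be any solution. Take $q\in P_k(\mathcal T;\mathbb S)$ and set

$$
\delta:=\|\sigma-q\|+|\sigma-q|_s,\qquad\eta:=\|(1-\Pi)\varepsilon(u)\|.
$$

**A discretely equilibrated approximation.** Let $q_c$ be as in Lemma 1(i). By (4), $\|\sigma-q_c\|+|\sigma-q_c|_s\lesssim\delta$. Given $v\in V_h$, choose $w$ by Lemma 3. Then (6) and (7) give

$$
\begin{aligned}
|(f,v)-b(q_c,v)|
&\le|(f,v-w)-b(q_c,v-w)|+|(\sigma-q_c,\varepsilon(w))|\\
&\lesssim\delta\,\|v\|_{1,h}.
\end{aligned}
$$

By the inf-sup property of Lemma 1(ii), there is $r\in\Sigma_h$ with $\|r\|_*\lesssim\delta$ and $b(r,v)=(f,v)-b(q_c,v)$ for all $v\in V_h$. Hence $\tau_h:=q_c+r$ satisfies the second equation of (10), and (4) gives

$$
\|\sigma-\tau_h\|+|\sigma-\tau_h|_s\lesssim\delta .
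$$

**Energy estimate.** The difference $\chi:=\tau_h-\sigma_h$ satisfies $b(\chi,V_h)=0$. Let $v_u$ be the approximation of $u$ from Lemma 2. By (11) and (6),

$$
\begin{aligned}
(\mathbb A\chi,\chi)+|\chi|_s^2
&=(\mathbb A(\tau_h-\sigma),\chi)+s(\tau_h-\sigma,\chi)+b(\chi,u-v_u)\\
&\lesssim(\delta+\eta)\big((\mathbb A\chi,\chi)+|\chi|_s^2\big)^{1/2}.
\end{aligned}
$$

The error $e:=\sigma-\sigma_h$ thus satisfies $\|\operatorname{dev}e\|+|e|_s\lesssim\delta+\eta$.

**The trace.** Choose $w$ as in (2) with $\operatorname{div}w=\operatorname{tr}e$, and let $v_w$ be its approximation from Lemma 2. Then (7), (10) and (6) show that

$$
(e,\varepsilon(w))=(f,w-v_w)-b(\sigma_h,w-v_w)\lesssim|e|_s\|\varepsilon(w)\|.
$$

Since $\|\operatorname{tr}e\|^2=d\,(e-\operatorname{dev}e,\varepsilon(w))$, we obtain

$$
\|\operatorname{tr}e\|\lesssim\|\operatorname{dev}e\|+|e|_s\lesssim\delta+\eta .
$$

**The displacement.** For $\tau\in\Sigma_h$, relations (11), (6) and (4) give

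$$
|b(\tau,u_h-v_u)|\lesssim\big(\|e\|+|e|_s+\|u-v_u\|_{0,h}\big)\|\tau\|_* .
$$

Lemmas 1(ii) and 2 then yield $\|u-u_h\|_{1,h}\lesssim\delta+\eta$. This proves the estimate.

For $f=0$ the estimate shows that $\sigma_h=0$ and $\|u_h\|_{1,h}=0$. Since $\Gamma_D$ has positive measure, $u_h=0$. The square linear system (10) is therefore uniquely solvable. ∎

### 4.2 Local approximation in the physical norm

The seminorm $|\sigma-q|_s$ still contains negative powers of the aspect ratio. We now remove it from the estimate. For a single polynomial $q\in P_k(\mathbb S)$, define

$$
E_T(q)^2:=\|\sigma-q\|_{W_T}^2+\|f+\operatorname{div}q\|_{*,W_T}^2+\sum_{K\subset W_T}\ \sum_{F\subset\partial K\cap\Gamma_N}h_K^4\frac{|F|}{|K|}\|L_K^{-1}qn\|_F^2 .
$$

**Lemma 5.** Let polynomials $q_T\in P_k(\mathbb S)$ be given for $T\in\mathcal T$, and set $q|_T:=q_T$. Then

$$
\|\sigma-q\|^2+|\sigma-q|_s^2\lesssim\sum_TE_T(q_T)^2 .
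$$

*Proof.* Only the jumps across interior facets need an argument. Two neighbours $T$ and $K$ lie in a common patch $U_z\subset W_T\cap W_K$. It suffices to show that $p:=q_T-q_K$ satisfies

$$
\|p\|_{*,U_z}\lesssim E_T(q_T)+E_K(q_K). \tag{12}
$$

If $\theta_z=1$, this holds because $\|\cdot\|_{*,U_z}\simeq\|\cdot\|_{U_z}$.

Otherwise, rotate so that $m_z=e_d$, stretch by $L_z$, and drop the hats. Let $F$ be the facet from (M3), and let $T_0\subset U_z$ be its element. We claim that

$$
\|p\|_{T_0}\lesssim\|p'\|_{T_0}+\|\operatorname{div}p\|_{T_0}+\|pn\|_F\qquad\forall p\in P_k(\mathbb S). \tag{13}
$$

Suppose that the right-hand side vanishes. Then $p'=0$ and $\partial_dp''=0$. Furthermore, $n_dp''=0$ on the hyperplane through $F$. Since $n_d\neq0$, this hyperplane meets every vertical line, so $p''=0$. The same argument now gives $p_{dd}=0$. Thus the right-hand side of (13) is a norm. The constant is uniform because the pairs $(T_0,F)$ allowed by (M1) and (M3) form a compact set, up to translations.

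By (5), the block $p'$ is controlled by the physical norm. The right-hand side of (13) is therefore bounded by the rescaled quantity $E_T(q_T)+E_K(q_K)$. Equivalence of polynomial norms on $T_0$ and $U_z$ gives (12). ∎

To bound $E_T$, we quantify how far the body is from a flat plate near $T$. Take $z$ with $T\subset U_z$, rotate so that $m_z=e_d$, and stretch by $L_z$. We call $T$ *$\kappa$-flat* if, after a translation, there is $H\in[1/C_0,C_0]$ with $0\le\kappa\le H/4$ such that the following conditions hold.

- **(F1)** Every traction-free facet of $\hat W_T$ lies within distance $\kappa$ of one of the planes $x_d=0$ and $x_d=H$. Its normal is within $\kappa$ of $e_d$ or $-e_d$.
- **(F2)** There are a ball $D\subset\mathbb R^{d-1}$ of radius $1/C_0$ and Lipschitz functions $b^\pm$ on $D$ with $|b^-|,\ |b^+-H|,\ |\nabla b^\pm|\le\kappa$. Both graphs lie in $\hat\Gamma_N$, and
$$Z:=\{x;\ x'\in D,\ b^-(x')<x_d<b^+(x')\}\subset\hat W_T.$$

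We assign a number $\kappa_T\in[0,1]$ to each element. If $T$ lies in a patch with $\theta_z=1$, then $\kappa_T:=0$. Otherwise $\kappa_T$ is any number in $[0,1]$ for which $T$ is $\kappa_T$-flat; the value $\kappa_T=1$ is always permitted. Finally, set

$$
\operatorname{osc}_T(f):=\min_{g\in P_{k-1}}\|f-g\|_{*,W_T}.
$$

**Lemma 6.** For every $T\in\mathcal T$,

$$
\min_{q\in P_k(\mathbb S)}E_T(q)\lesssim\min_{p\in P_k(\mathbb S)}\|\sigma-p\|_{W_T}+\operatorname{osc}_T(f)+\kappa_T\big(\|\sigma\|_{W_T}+\|f\|_{*,W_T}\big).
$$

*Proof.* Let $p$ and $g$ be the minimizers on the right-hand side. If $\kappa_T=1$, take $q=0$. If $T$ lies in a patch with $\theta_z=1$, then $W_T$ is shape regular. In that case take $q=p$ and use the standard efficiency estimates with element and facet bubbles [19].

It remains to treat a $\kappa$-flat element. We work in the stretched coordinates, drop the hats, and assume that $W_T$ lies at bounded distance from the origin. Norms without an index refer to $W_T$. The physical norm given by (5) is denoted by $\|\cdot\|_\theta$. Set

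$$
N:=\|\sigma\|_\theta+\|f\|,\qquad\delta:=\|\sigma-p\|_\theta+\|f-g\|+\kappa N .
$$

**Definition of $q$.** We keep the in-plane block of $p$ and integrate the equilibrium equations through the thickness:

$$
q':=p',\qquad q'':=-\int_0^{x_d}(g'+\operatorname{div}'q'),\qquad q_{dd}:=-\int_0^{x_d}(g_d+\operatorname{div}'q'').
$$

Here $\operatorname{div}'$ is the divergence with respect to $x'$. Then $q\in P_k(\mathbb S)$, $\operatorname{div}q=-g$ and $\|q\|\lesssim N$. The traction $qe_d$ vanishes at $x_d=0$. Its value at $x_d=H$ is a polynomial $r(x')$.

Let $v$ be a smooth field on $D\times(-H,2H)$ that vanishes for $x'$ near $\partial D$. Its restriction to $Z$, extended by zero, is an admissible test function in (1). Integration by parts gives

$$
(\sigma-q,\varepsilon(v))_Z=(f-g,v)_Z-\langle qn,v\rangle_{\partial Z}.
$$

By (F2), replacing the two graphs by the two planes changes the last term by $O(\kappa N\|v\|_{C^1})$. Therefore

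$$
\big|(\sigma-q,\varepsilon(v))_Z+(r,v(\cdot,H))_D\big|\lesssim\delta\,\|v\|_{C^1}. \tag{14}
$$

Fix nontrivial, nonnegative bump functions $\zeta(x')$ on $D$ and $\chi(x_d)$ on $(H/4,3H/4)$. Below we use repeatedly that all norms of polynomials are equivalent, including the $L_2$ norms weighted by $\zeta$ or $\zeta\chi$.

**The traction.** Insert in (14) the fields

$$
v=(\zeta r',0)\qquad\text{and}\qquad v=\big((H-x_d)\nabla'(\zeta r_d),\ \zeta r_d\big).
$$

In both cases only the in-plane block of $\varepsilon(v)$ is nonzero, and $(\sigma-q)'=(\sigma-p)'$. We obtain $\|r'\|_D\lesssim\delta$ and $\|r_d\|_D\lesssim\delta$. By (F1), every traction-free facet $F$ of $W_T$ then satisfies

$$
\|qn\|_F\lesssim\|r\|_D+\kappa N\lesssim\delta .
$$

**The transverse components.** Set $\xi:=(p-q)e_d$. For $v=(\int_0^{x_d}\zeta\chi\xi',0)$ we have

$$
(\sigma-q,\varepsilon(v))_Z=((\sigma-p)',\varepsilon(v)')_Z+((\sigma-p)''+\xi',\zeta\chi\xi')_Z .
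$$

So (14) and the bound for $r$ give

$$
\|\xi'\|\lesssim\delta+\|(\sigma-p)''\|\lesssim\delta/\theta .
$$

For $v=(0,\int_0^{x_d}\zeta\chi\xi_d)$ we have

$$
(\sigma-q,\varepsilon(v))_Z=((\sigma-p)''+\xi',\nabla'v_d)_Z+((\sigma-p)_{dd}+\xi_d,\zeta\chi\xi_d)_Z ,
$$

and hence

$$
\|\xi_d\|\lesssim\delta/\theta+\|(\sigma-p)_{dd}\|\lesssim\delta/\theta^2 .
$$

By (5), these bounds imply $\|\sigma-q\|_\theta\lesssim\delta$. Together with $f+\operatorname{div}q=f-g$ and the traction bound, this controls all three terms of $E_T(q)$. ∎

We arrive at the main result.

**Theorem 7.** Let $\mathcal T$ be admissible, $k\ge1$ and $f\in L_2(\Omega;\mathbb R^d)$. The solution of (10) satisfies

$$
\begin{aligned}
\mathcal E^2\lesssim{}&\sum_T\min_{p\in P_k(\mathbb S)}\|\sigma-p\|_{W_T}^2+\|(1-\Pi)\varepsilon(u)\|^2+\sum_T\operatorname{osc}_T(f)^2\\
&+\sum_T\kappa_T^2\big(\|\sigma\|_{W_T}^2+\|f\|_{*,W_T}^2\big).
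\end{aligned}
$$

The constant depends only on $d$, $k$, $\alpha$, $\beta$ and $C_0$. It is independent of the aspect ratios $\theta_z$, of the angles of the mesh, of Korn's constant and of the Poisson ratio.

*Proof.* Insert the local minimizers of Lemma 6 into Lemma 5, and use the resulting piecewise polynomial in Theorem 4. ∎

**Remark.** Over a distance $h$, a surface with curvature radius $R$ deviates from its tangent plane by $O(h^2/R)$, and its slope changes by $O(h/R)$. Stretching a wall of thickness $t$ turns both quantities into $O(h^2/(Rt))$. This is the size of $\kappa_T$ in the interior of a faceted shell. A varying thickness adds $O(h|\nabla t|/t)$. Theorem 7 thus covers shells with $h^2\ll Rt$, which still allows aspect ratios $h/t\to\infty$.

## 5 Thin plates

Let $\Omega=\omega\times(0,t)$, where $\omega\subset\mathbb R^{d-1}$ is a bounded Lipschitz polytope and $0<t\le1$. The plate is clamped on $\Gamma_D=\gamma_D\times(0,t)$, where $\gamma_D\subset\partial\omega$ has positive measure. Let $h\le h_0(\omega)\le1$ and $\theta:=\min\{1,t/h\}$. Our only assumption on the mesh is the following.

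**(P)** After division of $x_d$ by $\theta$, the mesh is shape regular and quasi-uniform of width $h$.

In this section, constants may also depend on $\omega$, $\gamma_D$ and the constants in (P). They do not depend on $t$ or $h$.

**Lemma 8.** Under (P), the mesh is admissible, and $C_0$ and $1/\beta$ are bounded independently of $t$ and $h$. One can take $\kappa_T=0$, unless $h>t$ and $W_T$ has a traction-free lateral facet.

*Proof.* Let $h>t$. Take a smooth partition of unity $\varphi_z(x')$ of $\mathbb R^{d-1}$ at scale $h$ with bounded overlap. Since $\omega$ is Lipschitz, each nonempty set $\omega\cap\operatorname{supp}\varphi_z$ lies in a connected open set $\omega_z\subset\omega$ that has diameter $\lesssim h$ and contains a ball of radius $\gtrsim h$.

Let $U_z$ consist of the elements that meet $\omega_z\times(0,t)$, and set $h_z=h$, $\theta_z=\theta$, $m_z=e_d$. Then (M1)–(M3) hold. Condition (F2) holds with $\kappa=0$ and $H=1$. So does (F1), if $W_T$ has no traction-free lateral facet. For $h\le t$, use a partition of unity of $\mathbb R^d$ instead and set $\theta_z=1$.

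To verify (2), extend $p$ by zero to $\omega\times(0,1)$, and by a constant to $\omega\times(-1,0)$, so that the mean value vanishes. This increases the norm by at most a factor $\sqrt2$. On the fixed Lipschitz domain $\omega\times(-1,1)$, the divergence has a bounded right inverse from mean-free $L_2$ functions into $H^1_0$, see [4]. The restriction of the solution to $\Omega$ belongs to $H^1_D$. ∎

Let $S$ be the union of the exceptional patches $W_T$ in Lemma 8. It lies in a strip of width $O(h)$ along the free edge. It is empty if $\gamma_D=\partial\omega$ or $h\le t$.

**Corollary 9.** Assume (P), and let $\mathbb A$ be constant. Then

$$
\begin{aligned}
&\|\sigma-\sigma_h\|+\|(u-u_h)'\|+t\|(u-u_h)_d\|\\
&\qquad\lesssim\Big(\sum_T\min_{p\in P_{k-1}(\mathbb S)}\|\sigma-p\|_{W_T}^2+\sum_T\operatorname{osc}_T(f)^2\Big)^{1/2}+\|\sigma\|_S+\|f\|_{*,S}.
\end{aligned}\tag{15}
$$

Suppose in addition that $t\le h$ and $\gamma_D=\partial\omega$, and let $j$ be an integer with $1\le j\le k-1$. Let $f=(f_0(x'),\,t\,g_0(x'))$, and let $\sigma_0=N(x')+(x_d/t)M(x')$ be any symmetric tensor field, with $f_0,g_0,N,M\in H^j(\omega)$. Then

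$$
t^{-1/2}\|\sigma-\sigma_h\|\lesssim t^{-1/2}\|\sigma-\sigma_0\|+h^j\,\|(N,M,f_0,g_0)\|_{H^j(\omega)}. \tag{16}
$$

If $\gamma_D\neq\partial\omega$, then (16) holds with $h^{1/2}$ in place of $h^j$.

*Proof.* Since $\varepsilon(u)=\mathbb A\sigma$, we have $\|(1-\Pi)\varepsilon(u)\|\le\|(1-\Pi)\sigma\|$. Theorem 7 and Lemma 8 therefore bound $\mathcal E$ by the right-hand side of (15).

For the displacement, apply Lemma 3 to $u-u_h$. This gives $w\in H^1_D$ with

$$
\|\varepsilon(w)\|+\|u-u_h-w\|_{0,h}\lesssim\mathcal E .
$$

Korn's inequality on the fixed domain $\omega\times(0,1)$, applied to $(w',tw_d)(x',tx_d)$, shows that $\|w'\|+t\|w_d\|\lesssim\|\varepsilon(w)\|$. Since $h\le1$, we also have $\|v'\|+t\|v_d\|\lesssim\|v\|_{0,h}$ for every $v\in V(\mathcal T)$. This proves (15).

For (16), extend $N$, $M$, $f_0$ and $g_0$ to $H^j(\mathbb R^{d-1})$. Approximate them by polynomials of degree $j-1\le k-2$ on a ball of radius $O(h)$ that contains the projection of $W_T$. The resulting approximation of $\sigma_0$ has degree at most $k-1$. The load is handled by

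$$
\|f\|_*\simeq h\|f'\|+(h^2/t)\|f_d\| .
$$

Along a free edge, use in addition that the $L_2$ norm of an $H^1(\omega)$ function on a boundary strip of width $O(h)$ is bounded by $Ch^{1/2}$ times its $H^1$ norm. ∎

**Remark.** Let $d=3$, consider a fixed isotropic material, and let $\sigma_0$ be the Kirchhoff–Love stress. Then $t^{-1/2}\|\sigma-\sigma_0\|\to0$ as $t\to0$, while $t^{-1/2}\|\sigma_0\|$ is independent of $t$; see [10, Chapter 1]. For a clamped plate with a sufficiently regular limit solution, the relative stress error in the thin limit is thus $O(h^{k-1})$.

We finish by showing that displacement elements do not share this property.

**Proposition 10.** Let $\hat{\mathcal T}$ be a mesh of $\omega\times(0,1)$ with no interior facet parallel to $e_d$, and let $\mathcal T_t$ be its compression to thickness $t$. Fix an isotropic material with $\lambda<\infty$ and energy form $a(\cdot,\cdot)$, and fix any degree $l\ge1$. Let $f=t\,g(x')e_d$, where $g\in L_2(\omega)\setminus\{0\}$ is orthogonal to $P_l(\omega)$. Then the Galerkin approximation $u_l$ by continuous piecewise polynomials of degree $l$ on $\mathcal T_t$ satisfies

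$$
\lim_{t\to0}\frac{a(u-u_l,u-u_l)}{a(u,u)}=1 .
$$

*Proof.* Set $\hat v(x):=(v',tv_d)(x',tx_d)$. With norms and products taken on $\omega\times(0,1)$,

$$
a(v,v)\simeq t\big(\|\varepsilon(\hat v)'\|^2+t^{-2}\|\varepsilon(\hat v)''\|^2+t^{-4}\|\partial_d\hat v_d\|^2\big),\qquad(f,v)_\Omega=t\,(g,\hat v_d).
$$

The identity $a(u_l,u_l)=(f,u_l)$ and Korn's inequality show that $\hat u_l$ stays bounded in a fixed finite-dimensional space, and that $\partial_d\hat u_{l,d}\to0$.

The last component of any accumulation point is thus independent of $x_d$. Two polynomials that are independent of $x_d$ and agree on a non-vertical facet coincide. So this component belongs to $P_l(\omega)$, and

$$
a(u_l,u_l)/t=(g,\hat u_{l,d})\to0 .
$$

On the other hand, choose $\phi\in C_0^\infty(\omega)$ with $(g,\phi)_\omega\ne0$, and set $\hat v=(-x_d\nabla'\phi,\phi)$. Then $a(u,u)\ge(f,v)^2/a(v,v)\ge ct$, with $c>0$ independent of $t$. Galerkin orthogonality completes the proof. ∎

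For an example with $d=2$, take $\omega=(0,1)$ and $1/h\in\mathbb N$. Use the zigzag mesh whose interior edges join the points $(ih,0)$ to the points $((i\pm\frac12)h,t)$. It satisfies (P) for every $t\le h$. However small $h$ is, and whatever their degree, Lagrange elements reach a relative error of one in the thin limit for the load of Proposition 10. Scheme (10) satisfies (16) on the same meshes.
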